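\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global existence and blow-up for NLS with rotation]
{A short proof of global existence and blow-up for nonlinear
Schr\"odinger equations with rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Antonelli,
Marahrens and Sparber on energy-subcritical nonlinear Schr\"odinger
equations with a rotation term and a sub-quadratic potential. No
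oscillatory integral representation of the propagator is needed. Both
cases of global existence follow from one Gronwall inequality, and both
cases of blow-up from one concavity argument. The latter works for every
sub-quadratic potential and every rotation speed.
\end{abstract}

\maketitle

\section{Introduction}

A Bose--Einstein condensate responds to stirring by forming quantized
vortices, see \cite{Af}. In a frame that turns with the trap, its mean
field dynamics is governed by the Gross--Pitaevskii equation
\[
 i\partial_t\psi=-\tfrac12\Delta\psi+\lambda|\psi|^2\psi+V(x)\psi
 -\Omega\cdot L\psi,\qquad L=-ix\wedge\nabla .
\]
Here $\Omega$ is the angular velocity, $\lambda\in\R$ measures the
interaction, and the typical trap is harmonic:
\begin{equation}\label{eq:harm}
 V(x)=\frac12\sum_j\gamma_j^2x_j^2 .
\end{equation}

Hao, Hsiao and Li \cite{HHL2,HHL3} solved the defocusing Cauchy problem
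for an isotropic trap rotating at the trap frequency. Antonelli,
Marahrens and Sparber \cite{AMS} proved global existence for all $\Omega$
and all sub-quadratic $V$, when the nonlinearity is defocusing or
$L^2$-subcritical. They also proved that focusing solutions can blow up
in a harmonic trap. If the trap is not axially symmetric, their argument
restricts both $|\Omega|$ and the power of the nonlinearity.

The shortest route to global existence that we know of removes the
rotation term by the change of variables of \cite{AMS}, and then follows
Carles' treatment of time-dependent potentials \cite{Ca11}. This route,
like the proofs in \cite{AMS,BHHZ}, rests on a construction of the linear
propagator by oscillatory integral operators \cite{Fu,Ki,Ya}. It then
uses inhomogeneous Strichartz estimates, a separate $L^2$ theory \cite{Ts}
for subcritical powers, and the regularization arguments of \cite{Caz} for
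the energy and virial identities. For blow-up, \cite{AMS} also uses the
hydrodynamic form of the equation, the balance of angular momentum, and an
optimization in two parameters.

\begin{remark}
Finer blow-up conditions have been found since. Isotropic traps are
treated in \cite{BHHZ}. For anisotropic traps, \cite{AH} gives conditions
that involve the infimum of the angular momentum along the solution.
\end{remark}

Our aim is to prove the whole theorem without the tools just listed. We
keep the change of variables, and quote only textbook analysis, such as
the Sobolev, Gagliardo--Nirenberg and Young inequalities and
Riesz--Thorin interpolation. Three points make the proof short.
\begin{itemize}
\item One weighted $L^2$ estimate constructs the propagator and, applied
to a moving Gaussian, also gives its dispersive decay.
\item We solve the equation in a space in which the nonlinearity is
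integrable in time with values in the energy space itself. Then the
homogeneous Strichartz estimate suffices for existence, and the energy and
virial identities follow by density.
\item The energy need not be conserved. Its derivative is bounded by the
second moment of the solution, and this is enough both for global
existence and for blow-up.
\end{itemize}

\section{Mathematical Setting and Main Result}

Let $d\in\{2,3\}$, $\lambda\in\R$, and $\sigma>0$ with $(d-2)\sigma<2$.
We study
\begin{equation}\label{eq:nls}
 i\partial_t\psi=-\tfrac12\Delta\psi+\lambda|\psi|^{2\sigma}\psi
 +V(x)\psi-\Omega\cdot L\psi,\qquad \psi(0)=\psi_0 .
\end{equation}
We write $\Omega\cdot L=-i(Bx)\cdot\nabla$, where the skew-symmetric
matrix $B$ is given by $Bx=\Omega\wedge x$ if $d=3$ and by
$Bx=|\Omega|(-x_2,x_1)$ if $d=2$. Let $\jx=(1+|x|^2)^{1/2}$ and
$(f,g)=\int f\bar g\,dx$. The norms
\[
 \|f\|_{\Sigma^k}^2=\sum_{|\alpha|+|\beta|\le k}
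 \|x^\alpha\partial^\beta f\|_{L^2}^2
\]
define Hilbert spaces $\Sigma^k$, and together they define the topology of
the Schwartz space $\Sch$. The energy space is $\Sigma=\Sigma^1$, and
$\Sigma^*$ is its dual. A \emph{solution} on an interval $J$ is a function
in $C(J;\Sigma)$ that satisfies the equation in the sense of
distributions.

\begin{assumption}\label{ass}
$V$ is real and smooth, and $\partial^\alpha V$ is bounded for each
$|\alpha|\ge2$.
\end{assumption}

\begin{theorem}\label{thm}
Let $V$ satisfy Assumption~\ref{ass}, and let $\Omega$ be arbitrary.
\begin{enumerate}
\item If $\sigma<2/d$ or $\lambda\ge0$, then for every $\psi_0\in\Sigma$
the problem \eqref{eq:nls} has exactly one solution
$\psi\in C([0,\infty);\Sigma)$.
\item Let $\lambda<0$ and $\sigma\ge2/d$, and let
$\phi\in\Sigma\setminus\{0\}$ be real-valued. For all sufficiently large
$a>0$, the solution with $\psi_0=a\phi$ has a finite lifespan $T^*$, and
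$\|\nabla\psi(t)\|_{L^2}\to\infty$ as $t\to T^*$.
\end{enumerate}
\end{theorem}

Assertion (1) is the first part of the main theorem of \cite{AMS}, for the
most general potentials allowed there. The second part of that theorem
states that blow-up solutions exist when $\lambda<0$, $V$ is given by
\eqref{eq:harm}, and either
\begin{itemize}
\item[(i)] $(\Omega\cdot L)V=0$ and $d\sigma\ge2$, or
\item[(ii)] $(\Omega\cdot L)V\ne0$,
$|\Omega|\le\underline\gamma:=\min_j\gamma_j$ and
$d\sigma\ge2(1-|\Omega|^2/\underline\gamma^2)^{-1/2}$.
\end{itemize}
In both cases $d\sigma\ge2$, so Assertion (2) contains them. It also
covers non-symmetric traps with $|\Omega|>\underline\gamma$, a case left
open in \cite{AMS}.

Several ideas below are borrowed. The estimate of Lemma~\ref{lem:disp} is
Fujiwara's \cite{Fu}. Our proof of it is the wave packet argument of Koch
and Tataru \cite[Section~4]{KT} (see also \cite{Jao}), reduced to what a
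scalar potential requires. Lemma~\ref{lem:str} uses the usual $TT^*$
argument. The contraction in a weaker norm is Kato's \cite{Ka}, the use of
$L^q_tL^\infty_x$ is as in \cite{BGT}, and the uniqueness argument goes
back to Ginibre and Velo \cite{GV}. Ozawa \cite{Oz} showed, by a different
computation, that conservation laws can be derived without regularizing
the equation. Gronwall arguments for the energy and the second moment
appear in \cite{Ca11,AMS}. The concavity method is Glassey's \cite{Gl}.
For repulsive harmonic potentials, a blow-up condition that compares the
energy with the second moment appears in \cite{Ca03}.

Section~\ref{sec:exist} contains the linear estimates, the local theory
and the proof of Assertion (1). Assertion (2) is proved in
Section~\ref{sec:blow}, and Section~\ref{sec:final} adds a few comments.

\section{Local and global existence}\label{sec:exist}

Following \cite{AMS}, put $u(t,x)=\psi(t,e^{-tB}x)$. Since $e^{-tB}$ is a
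rotation, this preserves the class $C(J;\Sigma)$ and the $L^2$ norm of the
gradient. It turns \eqref{eq:nls} into
\begin{equation}\label{eq:u}
 i\partial_tu=H(t)u+F(u),\qquad u(0)=\psi_0,
\end{equation}
where
\[
 H(t)=-\tfrac12\Delta+W(t,x),\qquad W(t,x)=V(e^{-tB}x),\qquad
 F(u)=\lambda|u|^{2\sigma}u .
\]
Assumption~\ref{ass} and $\partial_tW=-Bx\cdot\nabla W$ give, uniformly in
$t$,
\begin{equation}\label{eq:W}
\begin{gathered}
 |\partial_x^\alpha W|\le C_\alpha\quad(|\alpha|\ge2),\qquad
 |\nabla W|\le C\jx,\\
 2|W|+|x\cdot\nabla W|+|\partial_tW|\le\tfrac K2\jx^2
\end{gathered}
\end{equation}
for some $K>0$. From now on we work with \eqref{eq:u}. We begin with the
linear equation, for a slightly larger class of potentials.

\begin{lemma}\label{lem:weight}
Let $W$ be any smooth real function on $\R\times\R^d$ with
$|\partial_x^\alpha W|\le A_\alpha\jx$ for all $\alpha\ne0$. For $s\in\R$
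and $f\in\Sch$ there is a unique $u\in C^1(\R;\Sch)$ with
$i\partial_tu=H(t)u$ and $u(s)=f$. It satisfies
\begin{equation}\label{eq:weight}
 \|u(t)\|_{\Sigma^k}\le e^{c_k|t-s|}\|f\|_{\Sigma^k},
\end{equation}
where $c_k$ depends only on $k$, $d$ and the $A_\alpha$. Its $L^2$ norm is
constant.
\end{lemma}

\begin{proof}
Let $u$ be such a solution, and let $A=x^\alpha\partial^\beta$ with
$|\alpha|+|\beta|\le k$. As $H$ is symmetric,
\[
 \frac{d}{dt}\|Au\|_{L^2}^2=2\im([A,H]u,Au).
\]
The commutator $[A,\Delta]$ is a linear combination of operators of the
same form as $A$. The commutator $[A,W]$ is a linear combination of the
operators $x^\alpha(\partial^\nu W)\partial^{\beta-\nu}$ with
$0\ne\nu\le\beta$, in which at least one derivative has been traded for a
factor $O(\jx)$. Hence $\|[A,H]u\|_{L^2}\le C\|u\|_{\Sigma^k}$, and
Gronwall's inequality gives \eqref{eq:weight}. The choice $A=1$ gives
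conservation of the $L^2$ norm, and thus uniqueness.

For existence, let $W_n=\chi(x/n)W$, where $\chi\in C_c^\infty$ is real
and equals $1$ near the origin. The free group and multiplication by
$W_n(t)$ are bounded on each $\Sigma^k$. So Picard iteration gives a
solution $u_n\in C^1(\R;\Sch)$ for the potential $W_n$. On a bounded time
interval we have $|W|\le C\jx^2$, so the $W_n$ satisfy the hypothesis
there uniformly in $n$. Therefore $u_n$ and $\partial_tu_n$ are bounded in
$\Sch$ on that interval. Bounded subsets of $\Sch$ are relatively compact,
so by Arzel\`a--Ascoli a subsequence converges to the required solution.
\end{proof}

We return to the potential in \eqref{eq:u} and write $u(t)=U(t,s)f$. By
uniqueness, $U(t,t')U(t',s)=U(t,s)$. Thus $U(t,s)$ extends to a unitary
operator on $L^2$ with adjoint $U(s,t)$. By \eqref{eq:weight} and the
equation, it is bounded on each $\Sigma^k$ and strongly continuous there
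in $(t,s)$. Put $\delta(\rho)=d(\frac12-\frac1\rho)$.

\begin{lemma}\label{lem:disp}
There is $\tau\in(0,1]$ such that for $0<|t-s|\le\tau$,
$2\le\rho\le\infty$ and $f\in\Sch$,
\begin{equation}\label{eq:disp}
 \|U(t,s)f\|_{L^\rho}\le C|t-s|^{-\delta(\rho)}\|f\|_{L^{\rho'}} .
\end{equation}
\end{lemma}

\begin{proof}
By interpolation and duality we may take $\rho=\infty$ and $h=t-s>0$. The
rescaling $u(s+h\,\cdot,\sqrt h\,\cdot)$ replaces $W$ by
$hW(s+h\,\cdot,\sqrt h\,\cdot)$. This preserves the bounds $C_\alpha$ in
\eqref{eq:W}, and multiplies the Hessian by $h^2$. So, if $\tau$ is small,
it suffices to prove
\[
 \|U(1,0)f\|_{L^\infty}\le C\|f\|_{L^1}
 \quad\text{when}\quad \|\nabla^2W\|\le\tfrac12,
\]
with $C$ depending only on the $C_\alpha$.

Let $g(x)=\pi^{-d/4}e^{-|x|^2/2}$ and
$g_{y,p}(x)=e^{ip\cdot(x-y)}g(x-y)$. Define $X(t)=X(t;y,p)$ and
$\theta(t)$ by
\[
 \ddot X=-\nabla W(t,X),\qquad
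 \dot\theta=\tfrac12|\dot X|^2-W(t,X),\qquad
 (X,\dot X,\theta)(0)=(y,p,0).
\]
Write $U(t,0)g_{y,p}(x)=e^{i\dot X\cdot(x-X)+i\theta}\,v(t,x-X)$.
Substitution shows that $v=v(t,z)$ solves
\[
 i\partial_tv=-\tfrac12\Delta v
 +\big[W(t,X+z)-W(t,X)-z\cdot\nabla W(t,X)\big]v,\qquad v(0)=g .
\]
The potential in brackets satisfies the hypothesis of
Lemma~\ref{lem:weight} uniformly in $(y,p)$. Hence $v(1)$ is bounded in
$\Sigma^{d+3}$, and the Sobolev embedding gives
\begin{equation}\label{eq:packet}
 |U(1,0)g_{y,p}(x)|\le C\langle x-X(1;y,p)\rangle^{-d-1}.
\end{equation}

Let $Z=X(\cdot;y,p)-X(\cdot;y,\tilde p)$ and $m=\max_{[0,1]}|Z|$. On
$[0,1]$ we have $|\ddot Z|\le m/2$, and so $|Z(t)-t(p-\tilde p)|\le m/4$.
It follows that $m\le\frac43|p-\tilde p|$ and then that
$|Z(1)|\ge\frac23|p-\tilde p|$. The smooth map $p\mapsto X(1;y,p)$ is
therefore injective, with Jacobian at least $(2/3)^d$ in absolute value.
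Changing variables in \eqref{eq:packet}, we obtain
\[
 \sup_{x,y}\int|U(1,0)g_{y,p}(x)|\,dp\le C .
\]

Finally, Fourier inversion in $p$ and $\|g\|_{L^2}=1$ give
\[
 f=(2\pi)^{-d}\iint(f,g_{y,p})\,g_{y,p}\,dp\,dy .
\]
The coefficients decay rapidly in $(y,p)$, so $U(1,0)$ may be applied
under the integral. Since $|(f,g_{y,p})|\le(|f|*g)(y)$, we conclude that
\[
 |U(1,0)f(x)|\le C\int(|f|*g)(y)\,dy\le C\|f\|_{L^1}. \qedhere
\]
\end{proof}

Because $d\le3$ and $(d-2)\sigma<2$, we can fix a finite $q$ with
\[
 q>\max(2,2\sigma),\qquad (d-2)q<4 .
\]
For $J=[s,s+T]$ with $T\le\tau$, let
$Y=L^\infty(J;\Sigma)\cap L^q(J;L^\infty)$.

\begin{lemma}\label{lem:str}
For $f\in\Sigma$ and $G\in L^1(J;\Sigma)$, the function
\begin{equation}\label{eq:duh}
 v(t)=U(t,s)f-i\int_s^tU(t,t')G(t')\,dt'
\end{equation}
belongs to $C(J;\Sigma)$ and solves $i\partial_tv=Hv+G$. With $C_0$
independent of $J$,
\[
 \|v\|_Y\le C_0\big(\|f\|_\Sigma+\|G\|_{L^1(J;\Sigma)}\big).
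\]
\end{lemma}

\begin{proof}
By density and Minkowski's inequality, it suffices to show that
$u=U(\cdot,t_0)f$ satisfies $\|u\|_Y\le C\|f\|_\Sigma$ for $t_0\in J$ and
$f\in\Sch$. The bound in $L^\infty(J;\Sigma)$ is \eqref{eq:weight}.

Since $q\,\delta(d)<2$, we can choose $\rho\in(d,\infty)$ with
$q\,\delta(\rho)<2$. Then $|t|^{-\delta(\rho)}\in L^{q/2}(-1,1)$. For
$G\in C(J;\Sch)$, \eqref{eq:disp} and Young's inequality give
\[
 \Big\|\int_JU(t_0,t)G(t)\,dt\Big\|_{L^2}^2
 =\int_J\!\int_J\big(U(t',t)G(t),G(t')\big)\,dt\,dt'
 \le C\|G\|_{L^{q'}(J;L^{\rho'})}^2 .
\]
By duality, $\|U(\cdot,t_0)f\|_{L^q(J;L^\rho)}\le C\|f\|_{L^2}$. Now
$\nabla u$ solves the linear equation with source term $u\nabla W$, and
$\|u\nabla W\|_{L^2}\le C\|f\|_\Sigma$ on $J$. Duhamel's formula and
Minkowski's inequality thus yield
$\|u\|_{L^q(J;W^{1,\rho})}\le C\|f\|_\Sigma$. It remains to note that
$W^{1,\rho}\subset L^\infty$.
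\end{proof}

We turn to the nonlinear problem. Put $r=2\sigma+2$, so that
$\Sigma\subset L^r$ and $\delta(r)<1$. For $v\in\Sigma$ define
\begin{gather*}
 M=\|v\|_{L^2}^2,\qquad I=\tfrac12\|\jx v\|_{L^2}^2,\qquad
 P=\im\int\bar v\,x\cdot\nabla v\,dx,\\
 N=\frac{\lambda}{\sigma+1}\|v\|_{L^r}^r,\qquad
 E=\tfrac12\|\nabla v\|_{L^2}^2+\int W(t,x)|v|^2\,dx+N .
\end{gather*}
Note that $\|v\|_\Sigma^2=\|\nabla v\|_{L^2}^2+2I$. We write $I(t)$,
$E(t)$, etc.\ for the values at $v=u(t)$.

\begin{lemma}\label{lem:loc}
For $\psi_0\in\Sigma$, the problem \eqref{eq:u} has a unique maximal
solution $u\in C([0,T^*);\Sigma)$. If $T^*<\infty$, then
$\|u(t)\|_\Sigma\to\infty$ as $t\to T^*$. On $[0,T^*)$,
\begin{equation}\label{eq:id}
\begin{gathered}
 \dot M=0,\qquad \dot E=\int\partial_tW\,|u|^2\,dx,\qquad \dot I=P,\\
 \dot P=\|\nabla u\|_{L^2}^2+d\sigma N-\int x\cdot\nabla W\,|u|^2\,dx .
\end{gathered}
\end{equation}
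\end{lemma}

\begin{proof}
\emph{Uniqueness.} The map $F:L^r\to L^{r'}$ is Lipschitz on bounded sets.
In particular, every solution is $C^1$ with values in $\Sigma^*$. Let $w$
be the difference of two solutions $u,\tilde u$ that agree at time $s$.
For $f\in\Sch$, differentiating $(w(t'),U(t',t)f)$ in $t'$ gives
\[
 (w(t),f)=-i\int_s^t\big(F(u(t'))-F(\tilde u(t')),\,U(t',t)f\big)\,dt' .
\]
By \eqref{eq:disp} and duality, for $t-s>0$ small,
\[
 \|w(t)\|_{L^r}\le C(t-s)^{1-\delta(r)}\sup_{[s,t]}\|w\|_{L^r}.
\]
Hence $w$ vanishes on an interval to the right of $s$. By continuity, it
vanishes as long as both solutions exist.

\emph{Existence.} The function $F$ is $C^1$ in the real sense, with
$|DF(z)|\le C|z|^{2\sigma}$. Therefore
\begin{equation}\label{eq:F}
 \|F(u)\|_\Sigma\le C\|u\|_{L^\infty}^{2\sigma}\|u\|_\Sigma .
\end{equation}
Given data $f\in\Sigma$ at time $s$, let $\Phi(u)$ be the function
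\eqref{eq:duh} with $G=F(u)$. Consider the closed ball of radius
$R=2C_0\|f\|_\Sigma$ in $Y$. It is complete for the metric of
$L^\infty(J;L^2)$, because the norm of $Y$ is lower semicontinuous in that
metric. Put $\kappa=1-2\sigma/q>0$. For $u,\tilde u$ in the ball,
Lemma~\ref{lem:str}, unitarity and H\"older's inequality in time give
\begin{align*}
 \|\Phi(u)\|_Y&\le\tfrac R2+CT^\kappa R^{2\sigma+1},\\
 \|\Phi(u)-\Phi(\tilde u)\|_{L^\infty(J;L^2)}
 &\le CT^\kappa R^{2\sigma}\|u-\tilde u\|_{L^\infty(J;L^2)} .
\end{align*}
So $\Phi$ has a fixed point $u\in C(J;\Sigma)\cap Y$, for a time $T>0$
that depends only on a bound for $\|f\|_\Sigma$. Continuation gives the
maximal solution and the statement about $T^*$.

\emph{Identities.} We work on one such interval $J$, where
$F(u)\in L^1(J;\Sigma)$. Choose $f_n\in\Sch$ and $G_n\in C(J;\Sch)$ that
converge to $u(s)$ in $\Sigma$ and to $F(u)$ in $L^1(J;\Sigma)$. The
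corresponding functions $v_n\in C^1(J;\Sch)$ in \eqref{eq:duh} converge to
$u$ in $Y$, by Lemma~\ref{lem:str}. Along a subsequence, $v_n(t)\to u(t)$
in $\Sigma\cap L^\infty$ for almost every $t$, and $\|v_n(t)\|_{L^\infty}$
is dominated by a function in $L^q(J)$. The map
$F:\Sigma\cap L^\infty\to\Sigma$ is continuous, since $DF$ is uniformly
continuous on bounded sets. So \eqref{eq:F} and dominated convergence give
$F(v_n)\to F(u)$ in $L^1(J;\Sigma)$. In other words,
\[
 i\partial_tv_n=Hv_n+F(v_n)+R_n,\qquad R_n\to0\ \text{ in }L^1(J;\Sigma).
\]

Each $Q\in\{M,I,P,E\}$ is a $C^1$ functional on $\Sigma$, with derivative
$h\mapsto2\re(h,Q'(v))$, where
\[
 M'=v,\qquad I'=\tfrac12\jx^2v,\qquad
 P'=-i\big(x\cdot\nabla+\tfrac d2\big)v,\qquad E'=Hv+F(v).
\]
These are bounded in $\Sigma^*$ when $v$ is bounded in $\Sigma$. Since
$\partial_tv_n=-iE'(v_n)-iR_n$,
\begin{equation}\label{eq:Q}
 \frac{d}{dt}Q(v_n)=(\partial_tQ)(v_n)
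 +2\re\big(iQ'(v_n),E'(v_n)\big)+O(\|R_n\|_\Sigma).
\end{equation}
The first term on the right occurs only for $Q=E$, where it equals
$\int\partial_tW|v_n|^2$. The second term is the derivative of $E$ in the
direction $iQ'$, and it vanishes for $Q=E$. For $Q=M,I,P$ and $v\in\Sch$,
the direction $iQ'(v)$ is tangent at $\eps=0$ to the curves
\[
 e^{i\eps}v,\qquad e^{i\eps\jx^2/2}v,\qquad e^{d\eps/2}v(e^\eps x).
\]
Along these curves the energy equals, respectively,
\begin{gather*}
 E(v),\qquad E(v)+\eps P(v)+\tfrac12\eps^2\|xv\|_{L^2}^2,\\
 \tfrac12e^{2\eps}\|\nabla v\|_{L^2}^2
 +\int W(t,e^{-\eps}x)|v|^2\,dx+e^{d\sigma\eps}N(v).
\end{gather*}
The derivatives at $\eps=0$ are the right-hand sides claimed in
\eqref{eq:id}, and all of these are continuous functions of
$(t,v)\in\R\times\Sigma$. Integrating \eqref{eq:Q} in time and letting
$n\to\infty$ proves \eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of Assertion (1) of Theorem~\ref{thm}]
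There is a constant $C_1\ge0$ such that
\[
 N(t)\ge-\tfrac14\|\nabla u(t)\|_{L^2}^2-C_1\qquad\text{on }[0,T^*).
\]
This is trivial if $\lambda\ge0$. If $d\sigma<2$, it follows from
$\dot M=0$ and the Gagliardo--Nirenberg inequality
$\|u\|_{L^r}^r\le C\|u\|_{L^2}^{r-d\sigma}\|\nabla u\|_{L^2}^{d\sigma}$.
Set $\Lambda=E+(K+1)I+C_1$. By \eqref{eq:W} and \eqref{eq:id},
\[
 \Lambda\ge\tfrac14\|\nabla u\|_{L^2}^2+I\ge\tfrac14\|u\|_\Sigma^2,
 \qquad
 \dot\Lambda\le KI+(K+1)|P|\le C\|u\|_\Sigma^2\le4C\Lambda .
\]
Thus $\|u(t)\|_\Sigma^2\le4\Lambda(0)e^{4Ct}$, and Lemma~\ref{lem:loc}
gives $T^*=\infty$.
\end{proof}

\section{Finite time blow-up}\label{sec:blow}

As long as $I$ stays bounded, the energy can grow only linearly in time.
If it is very negative at the start, the solution collapses before the
energy can recover. The next lemma makes this precise.

\begin{lemma}\label{lem:blow}
Let $\lambda<0$ and $\sigma\ge2/d$, and let $K$ be as in \eqref{eq:W}.
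Suppose that $\psi_0\in\Sigma\setminus\{0\}$ satisfies
\begin{equation}\label{eq:crit}
 P(0)\le0,\qquad E(0)\le-(3K+2)\,I(0).
\end{equation}
Then $T^*\le1/\sqrt2$, and $\|\nabla u(t)\|_{L^2}\to\infty$ as
$t\to T^*$.
\end{lemma}

\begin{proof}
Since $(d\sigma-2)N\le0$, \eqref{eq:W} and \eqref{eq:id} give
$\dot E\le KI$ and
\[
 \ddot I=2E+(d\sigma-2)N-\int(2W+x\cdot\nabla W)|u|^2\,dx\le2E+KI .
\]
Suppose that $I\le2I(0)$ on $[0,T]$, where $T<\min(1,T^*)$. On this
interval $E\le E(0)+2KI(0)$, and so
\[
 \ddot I\le2E(0)+6KI(0)\le-4I(0).
\]
As $\dot I(0)=P(0)\le0$, we obtain
\[
 I(t)\le(1-2t^2)\,I(0)
\]
on $[0,T]$. This improves on the assumed bound, so by continuity it holds
for all $t<\min(1,T^*)$. Since $I\ge0$, we must have $T^*\le1/\sqrt2$.
Finally, $I$ is bounded on $[0,T^*)$, while
$\|\nabla u\|_{L^2}^2+2I\to\infty$ by Lemma~\ref{lem:loc}.
\end{proof}

\begin{proof}[Proof of Assertion (2) of Theorem~\ref{thm}]
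For $\psi_0=a\phi$ with $\phi$ real, we have $P(0)=0$,
$I(0)=a^2I(\phi)$ and $E(0)=a^{2\sigma+2}N(\phi)+O(a^2)$. Since
$N(\phi)<0$, condition \eqref{eq:crit} holds for all large $a$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The rotation entered only through \eqref{eq:W}. The same proof therefore
applies to \eqref{eq:u} with any smooth real time-dependent potential that
satisfies these bounds.

When $\sigma>2/d$, concentration can take the place of large amplitude.
For real $\phi\in\Sigma\setminus\{0\}$ and
$\psi_0=\eps^{-d/2}\phi(\cdot/\eps)$, the quantity $I(0)$ stays bounded
and $E(0)\to-\infty$ as $\eps\to0$. By Lemma~\ref{lem:blow}, focusing
solutions of every positive mass can blow up, whatever $V$ and $\Omega$
are.

Finally, \eqref{eq:crit} asks for more than negative energy. It does not
contain the sufficient conditions of \cite[Lemma~4.1]{AMS}, which serve
there to produce blow-up solutions under the restrictions (i) or (ii).
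Lemma~\ref{lem:blow} produces such solutions without those restrictions.

\end{document}
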